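\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\sgn}{\operatorname{sgn}}
\title{A Curvature Dichotomy for Mixing in\\ Resonance Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study facial flips of perfect matchings on arbitrary closed surfaces. Suppose that the $n$ allowed faces have length $p$ and that their vertices have degree at most $q$, with equality at vertices surrounded by allowed faces. If $1/p+1/q\geq1/2$, every component of the resonance graph has spectral gap at least $1/(4n^6)$. In particular, hexagon flips mix in polynomial time on every resonance component of every fullerene. If $1/p+1/q<1/2$, the gap can be exponentially small, and approximating the order of a component is NP-hard. For arbitrary embedded graphs we also determine which matchings are joined by flips and, when some face is forbidden, whether the resonance graph is connected.
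\end{abstract}

\section{Introduction}\label{sec:intro}
A perfect matching of a graph is an edge set that covers each vertex once. If the graph is drawn on a surface and a matching contains every second edge around an even face, we may exchange those edges for the remaining edges of the face. The graph of these flips entered chemistry as a model of resonance between Kekul\'e structures \cite{Grundler,ZhangGuoChen}. In probability, the same flips define the basic Markov chain for sampling lozenge and domino tilings.

Both subjects are well developed for plane bipartite graphs. Height functions organize the matchings into a distributive lattice \cite{Thurston,Propp,LamZhang}. For simply connected regions of the hexagonal and square lattices, Luby, Randall, and Sinclair \cite{LRS} proved rapid mixing of a chain that flips several faces at once, and Randall and Tetali \cite{RandallTetali} deduced it for single flips. Sharper estimates were obtained in \cite{Wilson,CMT,LaslierToninelli}. These arguments rely on a global height function and on a direction in the lattice that is fixed throughout the region. Neither is available on a fullerene.

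We follow the conventions of \cite{TratnikYe,WangKang}. Let $G$ be a finite simple graph embedded in a connected closed surface, which may be nonorientable. The faces are the components of the complement of $G$, and need not be discs. A face is \emph{even} if it is bounded by a cycle of even length. That cycle has vertex set $V(f)$, and its edge set $E(f)$ splits into two \emph{alternating classes}. Fix a set $\F$ of even faces and put $n=|\F|$. Faces in $\F$ are \emph{allowed}, and the others are \emph{forbidden}. We call $\F$ \emph{proper} if some face is forbidden.

A face is \emph{$M$-alternating} if the matching $M$ contains one of its classes. The \emph{resonance graph} $R(G;\F)$ has the perfect matchings of $G$ as vertices, and joins $M$ to $M\triangle E(f)$ for each allowed $M$-alternating face $f$. The \emph{spectral gap} of a component $H$ with at least two vertices is the least positive eigenvalue of its Laplacian:
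\[
 \lambda(H)=\min\Bigl\{\sum_{MN\in E(H)}\bigl(\varphi(M)-\varphi(N)\bigr)^2:
 \ \sum_M\varphi(M)=0,\ \sum_M\varphi(M)^2=1\Bigr\}.
\]

Wang and Kang \cite{WangKang} proved the conjecture of Tratnik and Ye \cite{TratnikYe} that all components are median graphs when $\F$ is proper. Medianity describes the shortest paths inside a component. It does not identify the components, and it does not exclude bottlenecks. Two basic questions thus remain.
\begin{problem}\label{prob}
Which perfect matchings of an embedded graph are joined by flips? How quickly do random flips reach equilibrium within a component?
\end{problem}

We begin with the second question. Let $p\geq4$ be even and let $q\geq3$. The pair $(G,\F)$ has \emph{type $\{p,q\}$} if every allowed face has length $p$, every vertex on an allowed face has degree at most $q$, and every vertex surrounded by allowed faces has degree exactly $q$. The allowed faces then fit together locally as in the regular tiling with Schl\"afli symbol $\{p,q\}$. Nothing is assumed about the number or shape of the forbidden faces, and $G$ need not be bipartite. With their hexagons allowed, benzenoids, coronoids, nanotubes, fullerenes, and polyhexes on the torus or Klein bottle all have type $\{6,3\}$.

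Our main result shows that the curvature of the regular tiling decides the answer.
\begin{theorem}\label{thm:main}
Let $p\geq4$ be even and let $q\geq3$.
\begin{enumerate}
\item[\textup{(i)}] Suppose $1/p+1/q\geq1/2$. If $(G,\F)$ has type $\{p,q\}$ on any closed surface, then every component $H$ of $R(G;\F)$ with at least two vertices satisfies
\[
 \lambda(H)\geq\frac1{4n^6}.
\]
\item[\textup{(ii)}] Suppose $1/p+1/q<1/2$. There are plane pairs of type $\{p,q\}$, with $n$ arbitrarily large, having a component $H$ with $\lambda(H)=O(2^{-n/8})$.
\end{enumerate}
\end{theorem}

Part (i) concerns the types $\{4,3\}$, $\{4,4\}$, and $\{6,3\}$. To our knowledge, no polynomial bound was known for fullerenes or for surfaces of arbitrary genus. We do not claim that the exponent is optimal, and for simply connected plane regions the earlier estimates are better. A related contrast between small and large degrees, for orientations of plane quadrangulations, was found by Felsner and Heldt \cite{FelsnerHeldt}.

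The proof takes from \cite{LRS} the idea of flipping a tower of $k$ faces at rate $1/k$. On a surface, a line of faces can cross itself, run alongside itself, or return in a different direction. We therefore use towers in all directions together, and admit only those that do not touch themselves. The central step is a local count: a flip obstructs no more towers than there are ways to perform or undo it. This gives a coupling that does not increase expected distance, without using any order on the matchings.

The same boundary governs the complexity of counting. In the next theorem the input consists of $G$, the allowed faces, and one perfect matching. The task is to estimate the order of its component.
\begin{theorem}\label{thm:count}
Consider pairs of a fixed type $\{p,q\}$ with $\F$ proper.
\begin{enumerate}
\item[\textup{(i)}] If $1/p+1/q\geq1/2$, there is a fully polynomial randomized approximation scheme for the order of a component.
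\item[\textup{(ii)}] If $1/p+1/q<1/2$, it is NP-hard to approximate that order within a factor of two.
\end{enumerate}
\end{theorem}
The approximation schemes for the total number of perfect matchings \cite{JSV,OpenAI} address a different problem, since they do not distinguish components.

The first question of Problem~\ref{prob} can be answered with no restriction on type. Identify a matching with its characteristic vector. For $f\in\F$, choose a vector $c_f\in\ZZ^{E(G)}$ equal to $1$ on one class of $f$, to $-1$ on the other, and to $0$ elsewhere. Put $\partial h=\sum_f h_fc_f$ for $h\in\RR^{\F}$. A \emph{ladder} of $M$ is a cyclic sequence $f_1,e_1,\ldots,f_k,e_k$ such that $e_i\notin M$ is a common edge of two distinct allowed faces $f_i,f_{i+1}$, and $e_{i-1},e_i$ lie in different classes of $f_i$.
\begin{theorem}\label{thm:classes}
For any $G$ and $\F$, two perfect matchings $M,N$ lie in the same component if and only if $N-M=\partial h$ for some $h\in\ZZ^{\F}$ that vanishes on every face in a ladder of $M$. Their distance is the least value of $\|h\|_1$ over such vectors. Both the condition and the distance can be computed in polynomial time.
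\end{theorem}
Call a face \emph{resonant} if it is alternating for some perfect matching.
\begin{theorem}\label{thm:connected}
Suppose that $G$ has a perfect matching and that $\F$ is proper. Let $\delta$ be the dimension of the perfect matching polytope of $G$, and let $\rho$ be the number of resonant faces in $\F$. Then $\rho\leq\delta$, and $R(G;\F)$ has at least $\delta-\rho+1$ components. It is connected if and only if $\rho=\delta$.
\end{theorem}
Ladders come from the work of Saldanha, Tomei, Casarin, and Romualdo on domino tilings \cite{STCR}; see also \cite{Propp}. Liang and Zhang \cite{LiangZhang} recently used them to classify the components for nanotubes and toroidal polyhexes. The greedy argument for Theorem~\ref{thm:classes} is also related to reconfiguration of integer systems with two variables per inequality \cite{KimuraSuzuki}. Bo\v skovi\'c \cite{Boskovic} surveys flip connectivity beyond plane bipartite graphs. When arbitrary $4$-cycles may be flipped, reachability is PSPACE-complete \cite{Bonamy}.

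In Section~\ref{sec:heights} we prove Theorem~\ref{thm:classes} and bound the diameter of a component. Section~\ref{sec:towers} introduces towers and contains the local count, and Section~\ref{sec:coupling} derives Theorem~\ref{thm:main}(i). Both negative results are proved in Section~\ref{sec:hyperbolic}. Section~\ref{sec:consequences} treats sampling, counting, and connectedness.

\section{Heights and ladders}\label{sec:heights}
If $G$ has only one face, every component has at most two vertices and our statements are immediate. We assume that there are at least two. A \emph{sector} at a vertex is the local region between two consecutive half-edges. We need one topological fact.

\begin{lemma}[{\cite[Lemma~2.1]{WangKang}}]\label{lem:incidence}
Any two faces are joined by a sequence of faces in which consecutive terms lie on the two sides of an edge. A face bounded by a cycle occupies just one sector at each of its vertices and just one side of each of its edges.
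\end{lemma}

Extend every $h\in\RR^{\F}$ by zero to the forbidden faces. If $f$ and $g$ lie on the two sides of an edge $e$, then
\begin{equation}\label{eq:sides}
 (\partial h)(e)=\pm h_f\pm h_g.
\end{equation}
By Lemma~\ref{lem:incidence}, a vector $h$ that vanishes at a given face is determined by $\partial h$, and is integral whenever $\partial h$ is integral. In particular, $\partial$ is injective when $\F$ is proper.

\begin{lemma}\label{lem:ladder}
If $M,N$ are perfect matchings and $N-M=\partial h$ for a real vector $h$, then $M$ and $N$ have the same ladders. No face in a ladder of $M$ is $M$-alternating.
\end{lemma}
\begin{proof}
Let $f_1,e_1,\ldots,f_k,e_k$ be a ladder of $M$, and put $s_i=c_{f_i}(e_{i-1})=-c_{f_i}(e_i)$. Then
\[
 N(e_i)=(\partial h)(e_i)=s_{i+1}h_{f_{i+1}}-s_ih_{f_i}.
\]
These nonnegative numbers have sum zero, so no $e_i$ belongs to $N$. The first assertion follows by symmetry. For the second, each class of $f_i$ contains an edge outside $M$.
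\end{proof}

Call $h\in\ZZ^{\F}$ \emph{admissible} for $(M,N)$ if $N-M=\partial h$ and $h$ vanishes on all faces in ladders of $M$.

\begin{proposition}\label{prop:greedy}
A walk of length $\ell$ from $M$ to $N$ yields an admissible vector of norm at most $\ell$. An admissible vector $h$ yields a walk of length $\|h\|_1$.
\end{proposition}
\begin{proof}
A flip of $f$ adds $\pm c_f$ to the matching. By Lemma~\ref{lem:ladder}, a walk starting at $M$ never flips a face in a ladder of $M$. This gives the first assertion.

Let $h\ne0$ be admissible. If $h_f\ne0$, say that an edge $e$ of $f$ is \emph{losing} or \emph{gaining} for $f$ according as $h_fc_f(e)$ is negative or positive. Suppose that every face with $h_f\ne0$ has a losing edge $e\notin M$. Since $(\partial h)(e)=N(e)\geq0$, this edge is gaining for the face on its other side. Pass to that face and repeat. We eventually obtain a cyclic sequence that enters each of its faces by a gaining edge and leaves by a losing edge. It is a ladder on whose faces $h$ does not vanish, a contradiction.

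Hence some face $f$ with $h_f\ne0$ has all its losing edges in $M$. Flip it, and move $h_f$ one unit towards zero. The new vector is admissible for the new pair by Lemma~\ref{lem:ladder}. Induction on $\|h\|_1$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:diameter}
An admissible vector of least norm vanishes at some face, possibly a forbidden one. It satisfies $|h_f|\leq n$ for every $f$. Thus every component has diameter at most $n^2$.
\end{lemma}
\begin{proof}
Suppose that $h$ vanishes nowhere. Then all faces are allowed and $M$ has no ladder. Since $|(\partial h)(e)|\leq1$, the two terms in \eqref{eq:sides} have opposite signs at every edge. Hence $\partial(\sgn h)=0$, and $h-\sgn h$ is an admissible vector of smaller norm. This proves the first assertion.

By \eqref{eq:sides}, the value of $|h|$ changes by at most one across an edge. A face at which $h$ vanishes can be reached from any allowed face in at most $n$ crossings. This gives the bound on $h$, and Proposition~\ref{prop:greedy} bounds the diameter.
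\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:classes}.}
The criterion and the distance formula follow from Proposition~\ref{prop:greedy}. To find the faces in ladders, form a digraph on the pairs $(f,X)$, where $X$ is a class of an allowed face $f$. Draw an arc from $(f,X)$ to $(g,Y)$ if $g\ne f$ and some edge outside $M$ lies in both $X$ and $E(g)\setminus Y$. Its closed directed walks describe the ladders. By Lemma~\ref{lem:diameter}, it remains to try each face as a zero of $h$, compute the only possible solution from \eqref{eq:sides}, and test it for admissibility.\hfill$\square$

\section{Towers of faces}\label{sec:towers}
In this section and the next, $(G,\F)$ has type $\{6,3\}$, $\{4,4\}$, or $\{4,3\}$. If two allowed faces shared two consecutive edges, their common vertex would have degree two and would be surrounded by allowed faces. Therefore
\begin{equation}\label{eq:twopath}
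 \text{distinct allowed faces never share two consecutive edges.}
\end{equation}

Consider first the two Euclidean types. A \emph{passage} is a triple $(e,f,e')$ consisting of an allowed face and two of its edges, the \emph{entry} $e$ and the \emph{exit} $e'$. We require these edges to be opposite in type $\{6,3\}$ and adjacent in type $\{4,4\}$. In both cases they lie in different classes. The \emph{side edges} of the passage are the edges in the class of $e$ other than $e$. They cover exactly the vertices of $f$ not on $e$.

A passage $(e',g,e'')$ \emph{follows} $(e,f,e')$ if $g\ne f$ and, in type $\{4,4\}$, the edge $e''$ meets $e'$ at the end not on $e$. Thus passages run straight through hexagons and form staircases through squares. A passage has a unique predecessor if the face across its entry is allowed, and has none otherwise.

A \emph{strip} of height $k$ is a sequence of passages $(e_{i-1},f_i,e_i)$, $1\leq i\leq k$, each following the previous one, whose faces have $2+k(p-2)$ vertices in total. Equivalently, for $i\geq2$ the face $f_i$ meets the earlier faces only in the ends of $e_{i-1}$. The faces of a strip are distinct, so $k\leq n$. The reversal of a strip is a strip. A \emph{tower of $M$} is a strip for which $e_0$ and all side edges belong to $M$. These edges cover every vertex of the strip.

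\begin{lemma}\label{lem:tower}
Let $T$ be a tower of $M$.
\begin{enumerate}
\item[\textup{(a)}] Its faces can be flipped in the order $f_1,\ldots,f_k$, giving a perfect matching $M^T$.
\item[\textup{(b)}] The reversal of $T$ is a tower of $M^T$ and leads back to $M$.
\item[\textup{(c)}] No other tower of $M$ has the same last passage.
\end{enumerate}
\end{lemma}
\begin{proof}
The face $f_1$ is alternating. Flipping $f_i$ puts $e_i$ into the matching, and the side edges of $f_{i+1}$ have not been touched. This proves (a). The same flip inserts the other edges in the class of $e_i$. Later faces avoid their ends, so they remain in the matching. This proves (b).

The edges $e_1,\ldots,e_{k-1}$ are not in $M$, since their ends are covered by $e_0$ and the side edges. Hence $T$ is recovered from its last passage by taking predecessors until an entry edge lies in $M$.
\end{proof}

An alternating face gives $\kappa$ towers of height one, where $\kappa=3$ in type $\{6,3\}$ and $\kappa=4$ in type $\{4,4\}$. In type $\{4,3\}$ we need no longer towers. There a tower is simply an allowed alternating face, its height is one, and $\kappa=1$. In all three types a matching has at most $8n$ towers.

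Now fix adjacent matchings $M$ and $M'=M\triangle E(f)$. In the Euclidean types, a tower of either matching is \emph{obstructed} if $f$ is not one of its faces and one of its side edges lies in $E(f)$. In type $\{4,3\}$, it is obstructed if its face differs from $f$ and shares a vertex with $f$. The following count is the only place where the bound on degrees is used.

\begin{proposition}\label{prop:count}
The matchings $M$ and $M'$ together have at most $2\kappa$ obstructed towers.
\end{proposition}
\begin{proof}
For $v\in V(f)$, let $a_v\in M$ and $a'_v\in M'$ be the two edges of $f$ at $v$; see Figure~\ref{fig:local}. We start with two observations. Each also holds with $M$ and $M'$ interchanged.

(A) An obstructed tower of $M$ cannot enter a face containing $a'_v$ through another edge at $v$. Otherwise the second end of $a'_v$ would be covered by a side edge of that face. This side edge lies in $M$, and hence in $E(f)$, contrary to \eqref{eq:twopath}.

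(B) Suppose that $v$ has degree three and that its third edge $vx$ has $x\notin V(f)$. Let $g$ and $g'$ be the faces across $a_v$ and $a'_v$, and suppose both are allowed. Their second edges at $x$ are distinct by \eqref{eq:twopath}, while $x$ has the same partner in $M$ and $M'$. So it is impossible that the second edge of $g$ at $x$ lies in $M$ and the second edge of $g'$ at $x$ lies in $M'$.

\emph{Type $\{6,3\}$.} The side edges of a passage are the two edges adjacent to its exit. Suppose that, in an obstructed tower of $M$, a side edge of $f_i$ lies in $E(f)$. It equals $a_v$ for an end $v$ of $e_i$. By \eqref{eq:twopath}, $e_i$ is not an edge of $f$, so it is the third edge at $v$. The face beyond $e_i$ contains $a'_v$, and (A) shows that the tower ends at $f_i$.

The last exit of every obstructed tower therefore has one or two ends on $f$. Let the tower divide one unit of charge equally between those ends. If a tower of $M$ charges $v$, its last face contains $a_v$ and its last exit is the third edge $vx$ at $v$. There is at most one such tower by Lemma~\ref{lem:tower}(c), and likewise for $M'$. If $x\in V(f)$, then $v$ receives at most $1/2+1/2$. If $x\notin V(f)$, the two towers cannot both exist, by (B). The total charge is at most $6$.

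\emph{Type $\{4,3\}$.} Let $g$ be an obstructed face for $M$. At each common vertex $v$ of $f$ and $g$, it contains $a_v$ and the third edge $vx$, and its second edge at $x$ lies in $M$. The faces $f$ and $g$ have two or four common vertices. Divide one unit of charge equally among them, and do the same for $M'$. A vertex $v$ is charged by at most one face for each matching. If $x\in V(f)$, any such face has four vertices on $f$, so $v$ receives at most $1/4+1/4$. If $x\notin V(f)$, then (B) leaves only one face, which gives at most $1/2$. The total charge is at most $2$.

\emph{Type $\{4,4\}$.} A passage has one side edge, opposite its entry. In an obstructed tower of $M$, take the largest $i$ for which the side edge of $f_i$ lies in $E(f)$. It equals $a_v$ for an end $v$ of $e_i$, and we assign the tower to $v$. Towers of $M'$ are assigned in the same way. It suffices to show that each $v$ receives at most two towers.

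For a tower of $M$ assigned to $v$, the $i$th passage is determined. Its face is the face $g$ across $a_v$, its entry is opposite $a_v$, and its exit $\varepsilon$ is the second edge of $g$ at $v$. By \eqref{eq:twopath}, $\varepsilon\ne a'_v$. If $v$ has degree three, (A) ends the tower at $g$. Then $v$ receives at most one tower from each matching.

Suppose that $v$ has degree four, with edges $a_v,\varepsilon,\varepsilon',a'_v$ in cyclic order. Let $d$ be the face between $\varepsilon$ and $\varepsilon'$. By (A), the tower ends either at $g$ or with the next passage $(\varepsilon,d,\varepsilon')$. Thus $v$ receives at most two towers from each matching, and if it receives two, one of them ends at $d$. By symmetry, it remains to prove the following: if a tower of $M'$ assigned to $v$ ends with $(\varepsilon',d,\varepsilon)$, then no tower of $M$ is assigned to $v$.

Write $\varepsilon=vx$, and let $b$ be the second edge of $d$ at $x$. It is the side edge of $(\varepsilon',d,\varepsilon)$, so $b\in M'$. The maximal choice of the index gives $b\notin E(f)$, and hence $b\in M$. Suppose that a tower of $M$ is assigned to $v$, with $f_i=g$. Its edge $e_{i-1}$ is the second edge of $g$ at $x$. This differs from $b$ by \eqref{eq:twopath}, so $e_{i-1}\notin M$ and $i>1$. The staircase rule shows that $x$ is not on $e_{i-2}$. The side edge of $f_{i-1}$ therefore contains $x$, and must be $b$. Now $g$, $f_{i-1}$, and $d$ fill all the sectors at $x$. So $x$ has degree three and is surrounded by allowed faces, which is impossible in type $\{4,4\}$.
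\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=1.25,line cap=round,font=\small]
\begin{scope}
\fill[gray!15] (0,0)--(210:1.2)--(0,-1.1)--(330:1.2)--cycle;
\draw (210:1.2)--(0,0)--(330:1.2);
\draw (0,0)--(0,1);
\draw (0,1)--++(150:1);
\draw (0,1)--++(30:1);
\fill (0,0) circle (1.5pt); \fill (0,1) circle (1.5pt);
\node[below] at (0,-0.03) {$v$}; \node[above] at (0,1.03) {$x$};
\node at (0,-0.7) {$f$}; \node at (-0.75,0.5) {$g$}; \node at (0.75,0.5) {$g'$};
\node[left] at (210:1.2) {$a_v$}; \node[right] at (330:1.2) {$a'_v$};
\end{scope}
\begin{scope}[xshift=5cm]
\fill[gray!15] (-1,-1) rectangle (0,0);
\draw[step=1] (-1,-1) grid (1,1);
\fill (0,0) circle (1.5pt); \fill (0,1) circle (1.5pt);
\node[below left] at (0,0) {$v$}; \node[above] at (0,1.03) {$x$};
\node at (-0.6,-0.6) {$f$}; \node at (-0.6,0.6) {$g$}; \node at (0.6,0.6) {$d$};
\node[above] at (-0.5,-0.04) {$a_v$}; \node[right] at (-0.04,-0.6) {$a'_v$};
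\node[right] at (-0.04,0.55) {$\varepsilon$}; \node[above] at (0.6,-0.04) {$\varepsilon'$};
\node[above] at (0.55,1) {$b$}; \node[above] at (-0.6,1) {$e_{i-1}$};
\end{scope}
\end{tikzpicture}
\caption{Notation at a vertex $v$ of the flipped face, for degrees three and four.}\label{fig:local}
\end{figure}

\section{The coupling and the spectral gap}\label{sec:coupling}
Fix a component $H$ with at least two vertices. Write $d_H$ for its distance and $D$ for its diameter, and put $\Lambda=32n$. The \emph{tower chain} on $V(H)$ moves from $M$ to $M^T$ with probability $1/(k\Lambda)$ for each tower $T$ of height $k$. Otherwise it stays at $M$, which happens with probability at least $3/4$. Its transition matrix $P$ is symmetric by Lemma~\ref{lem:tower}(b). Below, a move has \emph{rate} $r$ if it has probability $r/\Lambda$.

\begin{lemma}\label{lem:adjacent}
For adjacent $M,M'\in V(H)$, one step of the tower chain has a coupling $(X,X')$ with $\EE\,d_H(X,X')\leq1$.
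\end{lemma}
\begin{proof}
Let $M'=M\triangle E(f)$. Each tower of $M$ or $M'$ is of exactly one of four kinds:
\begin{enumerate}
\item[(1)] it has no vertex on $f$;
\item[(2)] its first face is $f$;
\item[(3)] it meets $f$ exactly in the ends of its first entry edge, which is an edge of $f$;
\item[(4)] it is obstructed.
\end{enumerate}
In type $\{4,3\}$ we omit kind (3), and the classification holds by definition. In the other types, $f$ cannot be a later face of a tower. Indeed, the side edges of a later face are matched and its entry is not, so that face is not alternating. Moreover, every vertex of $f$ in a tower is covered by the first entry edge or by a side edge, and that edge belongs to $f$. This verifies the classification.

Let $T$ be a tower of $M$ of kind (2) and height $k\geq2$. Deleting its first passage gives a tower $T^-$ of $M'$ of kind (3), with $(M')^{T^-}=M^T$. Conversely, the first passage of a tower of $M'$ of kind (3) has a unique predecessor, which lies in $f$. Adding it contributes $p-2$ new vertices and gives a tower of $M$. Thus $T\mapsto T^-$ is a bijection between these two sets of towers. There is a second such bijection with $M$ and $M'$ interchanged.

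We now define the coupling and add up rate times change in distance. A tower of kind (1) belongs to both matchings. Apply it to both at once; the distance remains one. The $2\kappa$ towers of kind (2) and height one are applied alone. Each makes the matchings equal, so together they contribute $-2\kappa$.

For each pair $T,T^-$, apply both towers together at rate $1/k$, which makes the matchings equal. Apply $T^-$ alone at the remaining rate $1/(k-1)-1/k$, which increases the distance by at most $k-1$. The pair contributes at most
\[
 -\frac1k+(k-1)\Bigl(\frac1{k-1}-\frac1k\Bigr)=0.
\]

Finally, an obstructed tower of height $k$ is applied alone at rate $1/k$. It increases the distance by at most $k$, so it contributes at most $1$. By Proposition~\ref{prop:count}, these contributions total at most $2\kappa$. The rates used sum to at most $16n$, so this is a valid coupling, and its expected change in distance is nonpositive.
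\end{proof}

The coupling need not contract. The next argument extracts a gap from its variance. It is of the kind used by Bordewich and Dyer \cite{BordewichDyer} and by M\"unch \cite{Munch}; we include it for completeness.

\begin{proposition}\label{prop:towergap}
Every nonzero eigenvalue of $\Lambda(I-P)$ is at least $D^{-2}$.
\end{proposition}
\begin{proof}
Let $M\ne N$ be vertices of $H$ at distance $t$. Composing the couplings of Lemma~\ref{lem:adjacent} along a shortest path, as in \cite{BubleyDyer}, gives a coupling $(X,Y)$ with $\EE\,d_H(X,Y)\leq t$.

Let $M_1$ be a neighbour of $M$ at distance $t-1$ from $N$. The coupling gives mass at least $1/\Lambda$ to pairs of the form $(M_1,Z)$, and mass at least $1/2$ to $(M,N)$. Take mass $1/\Lambda$ from each source, and replace $(M_1,Z)$ and $(M,N)$ by $(M_1,N)$ and $(M,Z)$. The marginals are unchanged. The expected distance does not increase, because
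\[
 d_H(M_1,N)+d_H(M,Z)\leq t-1+d_H(M_1,Z)+1.
\]
We may therefore assume that the new distance $t'=d_H(X,Y)$ satisfies $\EE t'\leq t$ and $\EE(t'-t)^2\geq1/\Lambda$. For $\omega(s)=s(2D-s)$ this gives
\begin{equation}\label{eq:concave}
 \EE\,\omega(t')=\omega(t)+2(D-t)\,\EE(t'-t)-\EE(t'-t)^2\leq\omega(t)-1/\Lambda.
\end{equation}

Let $\varphi$ be an eigenfunction of $\Lambda(I-P)$ with eigenvalue $\mu\ne0$. It is not constant. Scale it so that $\varphi(M)-\varphi(N)\leq\omega(d_H(M,N))$ for all pairs, with equality for some pair at distance $t\geq1$. For that pair, \eqref{eq:concave} gives
\[
 (1-\mu/\Lambda)\,\omega(t)=\EE\bigl(\varphi(X)-\varphi(Y)\bigr)\leq\omega(t)-1/\Lambda.
\]
Hence $\mu\geq1/\omega(t)\geq D^{-2}$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}(i).}
We compare towers with single flips, following \cite{RandallTetali}. Let $\varphi$ have sum zero on $V(H)$. If a tower $T$ of height $k$ passes through the matchings $M=M_0,M_1,\ldots,M_k$, then
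\[
 \frac1k\bigl(\varphi(M^T)-\varphi(M)\bigr)^2\leq\sum_{i=1}^k\bigl(\varphi(M_i)-\varphi(M_{i-1})\bigr)^2.
\]
A given oriented edge of $H$ occurs in this way for at most $\kappa n^2$ pairs $(M,T)$. Indeed, the pair is determined by the passage used for that flip, its position in the tower, and the height. The tower chain is irreducible, so Proposition~\ref{prop:towergap} yields
\[
 D^{-2}\sum_M\varphi(M)^2\leq\frac12\sum_{M,T}\frac{(\varphi(M^T)-\varphi(M))^2}{k(T)}
 \leq\kappa n^2\sum_{MN\in E(H)}\bigl(\varphi(M)-\varphi(N)\bigr)^2,
\]
where $k(T)$ is the height of $T$. Since $\kappa\leq4$ and $D\leq n^2$ by Lemma~\ref{lem:diameter}, the theorem follows.\hfill$\square$

\section{Hyperbolic types}\label{sec:hyperbolic}
Now suppose $1/p+1/q<1/2$. Thus $q\geq5$ if $p=4$, and $q\geq4$ if $p=6$. In these types a sequence of dependent flips can branch freely, and both negative results follow from one construction.

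Take $p$-gons with edges numbered $0,\ldots,p-1$ in cyclic order. In each polygon, call the edges of one alternating class \emph{inputs} and those of the other \emph{outputs}. A \emph{tip} has edge $0$ marked. A \emph{link} has edges $0,r$ marked, and a \emph{fork} has edges $0,s,s+2$ marked, where
\[
 (r,s)=(1,1)\ \text{ if }p=4,\qquad(3,1)\ \text{ if }p=6,\qquad(3,3)\ \text{ if }p\geq8.
\]
An \emph{in-fork} has two marked inputs, and an \emph{out-fork} has two marked outputs.

A \emph{network} is a finite set of such polygons with a pairing of all their marked edges, in which no two outputs are paired. Write $f\prec g$ if an output of $f$ is paired with an input of $g$. Say that $f$ and $g$ \emph{conflict} if two of their inputs are paired. We require that $\prec$ has no directed cycle. We also require that the graph of pairings is connected, has no cycle of length less than seven, and has any two forks at distance at least three. A set $S$ of polygons is \emph{consistent} if it contains no conflicting pair and if $f\prec g$ and $g\in S$ imply $f\in S$.

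\begin{lemma}\label{lem:network}
Every network gives a pair $(G,\F)$ of type $\{p,q\}$, with $\F$ proper, whose allowed faces are the polygons. One component of $R(G;\F)$ is isomorphic to the graph of consistent sets, two sets being adjacent when they differ in one polygon. If the graph of pairings is a tree, the surface is the sphere.
\end{lemma}
\begin{proof}
Glue the polygons along paired edges. Call a corner \emph{closed} if both its edges are marked. We claim that the gluing can be chosen so that at most $q-3$ closed corners occur consecutively around any vertex.

For $p\geq8$ there are no closed corners. For $p=6$ only forks have closed corners, and forks are not adjacent. For $p=4$, every marked edge other than edge $0$ of a fork has at most one closed end. Of the two ways to glue a pair of edges, we can therefore choose one that identifies no closed corners, unless edge $0$ of a fork is involved. Three consecutive closed corners would require two successive exceptional gluings, and hence two forks at distance at most two. This proves the claim.

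At each vertex the polygons consequently form an open fan. It has at most $\min(q-1,4)$ members, so the degree is at most $q$. The resulting graph $G$ is simple. Indeed, two fans are paths of length at most three in the graph of pairings, so by the girth condition their union is a forest, and gluing polygons along a tree creates no loops or parallel edges. We have obtained a connected surface with every vertex on its boundary. Cap each boundary component with a forbidden disc. The resulting pair has type $\{p,q\}$. For a tree of pairings, the surface before capping is a disc.

Let $M_0$ consist of all inputs that are not glued to outputs. Each polygon of a fan has one input at the central vertex, and each gluing within the fan either removes one input or identifies two. Hence $M_0$ is a perfect matching. Let $c_f$ be positive on the outputs of $f$. For an integer vector $h$, the vector $M_0+\partial h$ is a perfect matching exactly when it is nonnegative. This means
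\[
 h_f\geq h_g\ \text{ if }f\prec g,\qquad h_f+h_g\leq1\ \text{ if $f,g$ conflict},
\]
together with $h_f\geq0$ if $f$ has an unmarked output and $h_f\leq1$ if it has an unmarked input.

A $\prec$-maximal polygon has no marked output, so $h\geq0$ everywhere. Any input of a $\prec$-minimal polygon $f$ then gives $h_f\leq1$, so $h\leq1$ everywhere. The solutions are thus precisely the characteristic vectors of consistent sets. Each such set can be emptied by deleting maximal elements one at a time. Since $\partial$ is injective, the consistent sets describe the component of $M_0$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}(ii).}
Take a directed path of polygons that begins and ends with a tip. Place on it $m$ in-forks, then a link $z$, and then $m$ out-forks, with two links between consecutive forks. The link $z$ may be one of the two between the groups. Attach a tip to the spare marked edge of every fork. This network is a tree with $n=8m+O(1)$ polygons, and every other polygon precedes or succeeds $z$ in the transitive closure of $\prec$.

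Let $A$ and $B$ be the families of consistent sets that omit and contain $z$, respectively. Both have at least $2^m$ members, as one sees by varying the tips attached to the in-forks or to the out-forks. Exactly one edge joins $A$ to $B$: it adds $z$ to the set of all its predecessors. Testing with the centred characteristic function of $A$ gives
\[
 \lambda(H)\leq\frac1{|A|}+\frac1{|B|}\leq2^{1-m}.\tag*{$\square$}
\]

\noindent\emph{Proof of Theorem~\ref{thm:count}(ii).}
We use the standard amplification of an optimization problem into a counting problem \cite{JVV}. Let $\Gamma$ be a connected graph of maximum degree at most three, with $\nu$ vertices and independence number $\alpha$. Computing $\alpha$ is NP-hard \cite{GJS}.

For each vertex $u$, take a directed path that begins and ends with a tip. Place on it one in-fork for each edge at $u$, followed by $m$ out-forks, with two links between consecutive forks. Attach a tip to each out-fork. For each edge $uw$, lead a new directed path of three links into the corresponding in-fork of $u$, and another into the corresponding in-fork of $w$. Pair the initial inputs of these two paths. This is a network.

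Let $C_u$ be the part of the gadget of $u$ that comes after its last in-fork. The sets $C_u$ are isomorphic, and at most $c\nu$ polygons lie outside them, for an absolute constant $c$. Let $Z$ be the number of subsets of $C_u$ that are closed under predecessors within $C_u$. Then $Z\geq2^m$, and $Z$ can be computed by recursion along the path.

Call $u$ active in a consistent set if that set contains its last in-fork. The active vertices are independent in $\Gamma$, and every independent set occurs. Once the polygons outside the sets $C_u$ are chosen, there are $Z$ choices in $C_u$ for each active $u$ and one for each inactive $u$. The component of Lemma~\ref{lem:network} therefore satisfies
\[
 Z^\alpha\leq|V(H)|\leq2^{c\nu}Z^\alpha.
\]
For $m>c\nu+2$, an estimate of $|V(H)|$ within a factor of two determines $\alpha$.\hfill$\square$

\section{Counting, connectedness, and consequences}\label{sec:consequences}
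One step of the \emph{flip chain} chooses an allowed face uniformly and, if it is alternating, flips it with probability $1/2$.

\begin{corollary}\label{cor:mixing}
Under the hypotheses of Theorem~\ref{thm:main}\textup{(i)}, start the flip chain at any perfect matching. After $8n^7(n+\ln(1/\eta))$ steps, its law is within total variation distance $\eta$ of the uniform law on the component.
\end{corollary}
\begin{proof}
The chain is symmetric and lazy, and its spectral gap is $\lambda(H)/(2n)\geq1/(8n^7)$. Also $|V(H)|\leq2^n$, since a matching in $H$ is determined by the parities of the numbers of flips of the allowed faces. A lazy symmetric chain with gap $\gamma$ on $\Omega$ is within distance $\eta$ of uniform after $\gamma^{-1}\ln(|\Omega|/\eta)$ steps \cite[Chapter~12]{LevinPeres}.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:count}(i).}
Let $M$ be the given matching. Since $\F$ is proper, every $N$ in its component $H$ has a unique vector $h(N)$ with $N-M=\partial h(N)$. Choose $f\in\F$, and partition $V(H)$ by the value of $h_f$. There are at most $2n+1$ parts by Lemma~\ref{lem:diameter}.

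The walk constructed in Proposition~\ref{prop:greedy} between two matchings in the same part never flips $f$. Each part is therefore a component of $R(G;\F\setminus\{f\})$. Forbidding a face preserves the type.

By Corollary~\ref{cor:mixing}, polynomially many samples let us find a part containing at least a fraction $1/(4n+2)$ of $V(H)$. They also let us estimate its share within relative error $\eta/(4n)$, with total failure probability at most $1/(4n)$. Repeat inside that part, starting from a sample that belongs to it. After $n$ rounds a single matching remains. For $0<\eta\leq1$, the product of the reciprocals of the estimated shares is within a factor $1+\eta$ of $|V(H)|$ with probability at least $3/4$. This is the usual reduction of counting to sampling \cite{JVV}.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:connected}.}
Deleting the nonresonant faces from $\F$ does not change the resonance graph, so assume that all allowed faces are resonant. The vectors $c_f$ are then differences of perfect matchings, and they are linearly independent because $\F$ is proper. Their span $W$ is a $\rho$-dimensional subspace of the $\delta$-dimensional space spanned by all such differences. Each component lies in a translate of $W$, and the perfect matchings meet at least $\delta-\rho+1$ translates.

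Suppose $\rho=\delta$. Any two perfect matchings then satisfy $N-M=\partial h$, and $h$ is integral by the remark after \eqref{eq:sides}. By Lemma~\ref{lem:ladder}, all perfect matchings have the same ladders, and no face in a ladder is resonant. There are thus no ladders, and Theorem~\ref{thm:classes} joins $M$ to $N$.\hfill$\square$

\medskip
Both $\rho$ and $\delta$ are computable in polynomial time, the latter by the work of Edmonds, Lov\'asz, and Pulleyblank \cite{ELP}. Hence so is connectedness of $R(G;\F)$ for proper $\F$. Recall that a connected graph is \emph{matching covered} if every edge lies in a perfect matching. A \emph{brick} is a $3$-connected graph that has a perfect matching after any two vertices are deleted. A brick is matching covered and nonbipartite, and has $\delta=|E(G)|-|V(G)|$ \cite{ELP}. The next statement extends the connectedness theorem for plane bipartite graphs \cite{ZhangZhang}.

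\begin{corollary}\label{cor:plane}
Let $G$ be a matching covered plane graph with $k\geq2$ faces of odd length, and allow all even faces. If $k=2$, the resonance graph is connected. If $G$ is a brick, it has at least $k-1$ components.
\end{corollary}
\begin{proof}
The graph is $2$-connected, so its faces are bounded by cycles. Euler's formula gives $n=|E(G)|-|V(G)|+2-k$. For a brick, $\delta-\rho\geq\delta-n=k-2$, and Theorem~\ref{thm:connected} applies.

If $k=2$, the independent vectors $c_f$ span the kernel of the vertex--edge incidence matrix, which has dimension $|E(G)|-|V(G)|$. Any two perfect matchings therefore differ by $\partial h$, with $h$ integral. By Lemma~\ref{lem:ladder}, an edge of a ladder would lie in no perfect matching. So there are no ladders, and Theorem~\ref{thm:classes} gives connectedness.
\end{proof}

\begin{corollary}\label{cor:fullerene}
The resonance graph of a fullerene with $n\geq1$ hexagons has at least eleven components. Membership in a component and distance within it are computable in polynomial time, and hexagon flips mix on each component in $O(n^8)$ steps.
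\end{corollary}
\begin{proof}
A fullerene has twelve pentagons and is a brick \cite{Doslic}. With its hexagons allowed it has type $\{6,3\}$. Apply Corollary~\ref{cor:plane}, Theorem~\ref{thm:classes}, and Corollary~\ref{cor:mixing}.
\end{proof}

Two questions are left open. We do not know whether Theorem~\ref{thm:main}(i) extends to cubic graphs in which squares and hexagons are both allowed. Nor do we know the best exponent in that theorem. The last example shows that it is at least two.

\begin{example}
A straight chain of $n$ hexagons has $n-1$ interior edges and two further edges parallel to them. Every perfect matching contains exactly one of these $n+1$ edges and is determined by it. A flip moves that edge by one position. The resonance graph is a path on $n+1$ vertices, with spectral gap $2-2\cos(\pi/(n+1))\sim\pi^2/n^2$.
\end{example}

\subsection*{Declaration of AI assistance}
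This paper, including its proofs, was written by an AI system.

\end{document}
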